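\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\widetilde{\mathcal P}}

\begin{document}
\title[Parametrizing rigid reflections by roots]{Parametrizing rigid reflections by roots,\\ in rank three and in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid reflections of the Coxeter group with labels $(m,m,\infty)$ are known to correspond to the reduced positive roots of a symmetric rank $2$ Kac--Moody algebra. We extend this bijection to all labels $(p,q,\infty)$ with $p,q$ finite, where the algebra need not be symmetric, and to all infinite triangle groups with finite labels, where a periodic rank $2$ root system appears. For a Coxeter group of any rank, we map an explicit set of positive roots of a generalized Kac--Moody algebra onto the rigid reflections. This map is bijective when all labels are at least $3$.
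\end{abstract}

\maketitle

\section{Introduction}

The real Schur roots of an acyclic quiver with $n$ vertices are the dimension vectors of its indecomposable representations without self-extensions. K.-H. Lee and K. Lee \cite{LL0} conjectured that the reflections in these roots are the ones read off from non-self-crossing curves on a surface $\Sigma$ with $n$ labeled edges. Felikson and Tumarkin \cite{FT} proved this for quivers with multiple arrows between any two vertices, and Nguyen \cite{Ng} proved it in general. The same curves define a set of \emph{rigid reflections} in every Coxeter group
\[ W=\langle s_1,\dots,s_n : s_i^2=(s_is_j)^{m_{ij}}=1\rangle,\qquad 2\le m_{ij}\le\infty\quad(i\ne j). \]

In \cite{LL}, Lee and Lee found that rigid reflections can be parametrized by the roots of a Kac--Moody algebra whose Weyl group is not $W$, and they suggested that this happens for many Coxeter groups. Write $W(p,q,r)$ for the rank $3$ group with
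\[ m_{23}=p,\qquad m_{12}=q,\qquad m_{13}=r, \]
and $\mathcal H(p,q)$ for the Kac--Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-p\\-q&2\end{smallmatrix}\right)$. Its roots are written $[a,b]$ in the basis of simple roots, and the \emph{reduced} ones are those with $a,b$ coprime and nonzero. For $n=3$ the surface is a torus, and the segment from the origin to $[a,b]$ gives a rigid reflection $s([a,b])$. The main theorem of \cite{LL} says that every rigid reflection of $W(m,m,\infty)$ comes from a reduced positive root of $\mathcal H(m,m)$. Uniqueness of this root was conjectured there, and was proved by Lee and Yu \cite{LY} with Gr\"obner--Shirshov bases. We know of no other groups for which such a correspondence has been established.

Our first result removes both the equality of two labels and the need for an infinite label.

\begin{thm}\label{thm-A}\hfill
\begin{enumerate}
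\item[(A)] For $2\le p,q<\infty$, the map $[a,b]\mapsto s([a,b])$ is a bijection from the reduced positive roots of $\mathcal H(p,q)$ to the rigid reflections of $W(p,q,\infty)$.
\item[(B)] Let $p,q,r$ be finite with $\frac1p+\frac1q+\frac1r\le1$. Then the rigid reflections of $W(p,q,r)$ are in natural bijection with all the primitive roots, positive and negative, of the rank $2$ root system with period $(p-1,r-1,q-1)$. For $p=q=r=m$ this is the root system of $\mathcal H(m-1,m-1)$.
\end{enumerate}
\end{thm}

The root system and the map in (B) are defined in Section \ref{sec-main}. The remaining groups of rank $3$ are finite or have at most one finite label, and they are settled in Remark \ref{rem-rest}.

In arbitrary rank we attach to $W$ an algebra $\mathcal H_W$ of rank $\binom{n+1}2$. It is a Kac--Moody algebra if all labels are finite, and a generalized Kac--Moody algebra otherwise. Its \emph{reduced roots} are the coordinate vectors of non-self-crossing curves that satisfy one explicit inequality for each finite label.

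\begin{thm}\label{thm-B}
For every Coxeter group $W$, the reduced roots of $\mathcal H_W$ map onto the rigid reflections of $W$. If all $m_{ij}\ge3$, the map is a bijection.
\end{thm}

Here, unlike in Theorem \ref{thm-A}, the reduced roots are only a part of the primitive positive roots. The bound $3$ cannot be lowered for this map (Example \ref{ex-B}). For $n\ge4$ with a label $2$ we obtain surjectivity only, and an explicit bijection remains to be found.

Both proofs construct a fundamental domain for a group of braids acting on the curves. Both use Hurwitz transitivity below a Coxeter element, proved in rank $3$ by Delucchi, Paolini and Salvetti \cite{DPS} and in general by Wegener \cite{We}. In rank $3$, surjectivity comes from a descent by the shears that already appear in \cite[Lemma 3.5]{LL}. Injectivity comes from a trace estimate in the manner of Bowditch \cite{Bo}. In higher rank the braids are powers of band generators, whose subgroups were studied by L\"onne \cite{Lo}. O'Brien \cite{OB} uses forbidden subwords of simple loops to relate coincidences in $W$ to these braids when all $m_{ij}\ge4$, and he reports a version for $m_{ij}\ge3$ in an unpublished preprint of Kluitmann. We claim no novelty for the corresponding step below, the equality $\Gamma=H$. What is new in Theorem \ref{thm-B} is the explicit set of representatives.

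Section \ref{sec-main} contains the definitions, the precise statements and some examples. The proofs occupy Section \ref{sec-proof}.

\section{Rigid reflections and the main theorems}\label{sec-main}

The surface $\Sigma$ of \cite{LL} is glued from two $n$-gons $G_1,G_2$, each with edges $T_1,\dots,T_n$ in counterclockwise order. The two copies of $T_i$ are identified in opposite directions. An \emph{admissible curve} runs from the corner between $T_n$ and $T_1$ in $G_1$ to the same corner in $G_2$, avoids the vertices otherwise, and crosses the edges transversally. Its word $w=i_1\cdots i_k$ lists the edges crossed, and we put $s(w)=s_{i_1}\cdots s_{i_k}\in W$. If the curve has no self-crossing and $w$ is a palindrome of odd length, then $s(w)$ is a \emph{rigid reflection}. After an isotopy, such a word has no two equal consecutive letters, and we then call it \emph{simple}. Put $c=s_1\cdots s_n$.

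\subsection{Rank three}
For $n=3$ we have $\Sigma=\mathbb R^2/\Z^2$, with $T_1,T_2,T_3$ in the directions $[1,0]$, $[-1,1]$, $[0,1]$. Let $\Pt$ be the set of primitive vectors $v\in\Z^2$ equipped with a choice of argument $\arg v\in\mathbb R$. Given $v\in\Pt$, take the segment from $0$ to $v$ and attach small spirals at its ends, symmetric about $v/2$. Choose them so that the curve leaves $0$ in the direction $\pi/4$ and turns through the angle $\arg v-\pi/4$ before following the segment. Up to isotopy, these are exactly the curves of the simple words (cf.\ \cite[Lemma 3.10]{LL}). Write $s(v)$ for the resulting rigid reflection. For $0<\arg v<\pi/2$ this is the reflection $s([a,b])$ of the introduction.

We treat $W=W(p,q,r)$ in the two cases of Theorem \ref{thm-A} together. Define a sequence $(\kappa_j)_{j\in\Z}$ of period $d$ by
\[ \text{(A)}\quad d=2,\ (\kappa_0,\kappa_1)=(p,q);\qquad\quad \text{(B)}\quad d=3,\ (\kappa_0,\kappa_1,\kappa_2)=(p-1,r-1,q-1). \]

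\begin{definition}
Define $\beta_j\in\Z^2$ for $j\in\Z$ by
\[ \beta_{-1}=[0,-1],\qquad\beta_0=[1,0],\qquad\beta_{j-1}+\beta_{j+1}=\kappa_j\beta_j. \]
Let $M$ be the linear map with $M\beta_j=\beta_{j+d}$ for all $j$, and put $Q(v)=\det(v,Mv)$. The \emph{real roots} are the vectors $\pm\beta_j$. The \emph{imaginary roots} are the nonzero $v\in\Z^2$ with $Q(v)\le0$.
\end{definition}

Recursions of this kind describe the real roots of rank $2$ Weyl groupoids \cite{CH}. In case (A) we have $Q([a,b])=qa^2-pqab+pb^2$, and we obtain the roots of $\mathcal H(p,q)$; see \cite[Chapter 5]{Kac}. In case (B) with $p=q=r=m$, the form $Q$ is a positive multiple of $a^2-(m-1)ab+b^2$, and we obtain the roots of $\mathcal H(m-1,m-1)$.

Note that $\det(\beta_j,\beta_{j+1})=1$. Regard the $\beta_j$ as elements of $\Pt$ by requiring $\arg\beta_0=0$ and $0<\arg\beta_{j+1}-\arg\beta_j<\pi$. The limit $\theta=\lim_{j\to-\infty}\arg\beta_j$ is finite by Lemma \ref{lem-cone}. Put
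\[ \mathcal R=\{v\in\Pt : v\text{ is a root and }\theta<\arg v\le\theta+(d-1)\pi\}. \]
In case (B), the set $\mathcal R$ contains each primitive root exactly once. The precise form of Theorem \ref{thm-A} is the following.

\begin{thm}\label{thm-three}
In both cases, $s$ is a bijection from $\mathcal R$ to the set of rigid reflections of $W$. A root $v\in\mathcal R$ is real if and only if $s(v)c$ has finite order. In case (A), $s$ also maps the reduced positive roots of $\mathcal H(p,q)$ bijectively to the rigid reflections.
\end{thm}

\begin{example}
(1) For the affine group $W(3,3,3)$ we have $\beta_j=[j+1,j]$. The primitive imaginary roots are $\pm[1,1]$, and they give $s_2$ and $c^{-1}s_2c=s_1s_3s_1$. These correspond to the two regular rigid representations of an acyclic quiver of type $\widetilde A_2$.

(2) For $W(7,3,2)$ the period is $(6,1,2)$. We get $\beta_1=[6,1]$, $\beta_2=[5,1]$, $\beta_3=[4,1]$ and $Q([a,b])=a^2-5ab+5b^2$. The imaginary roots are thus those of $\mathcal H(5,1)$.
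\end{example}

\subsection{Arbitrary rank}
Cut off the corner of an $n$-gon between $T_n$ and $T_1$, and call the new edge $T_0$. Order $\{0,1,\dots,n\}$ cyclically, and let $E$ be the set of its $2$-element subsets, called \emph{pairs}. Two disjoint pairs \emph{cross} if their elements alternate in the cyclic order.

Suppose that $x=(x_{ij})\in\Z_{\ge0}^E$ satisfies $\sum_jx_{0j}=1$ and has no crossing pairs in its support. Draw $x_{ij}$ chords from $T_i$ to $T_j$, all disjoint. For each $i\ge1$, \emph{fold} $T_i$, joining the $k$th chord end from the left to the $k$th from the right. We call $x$ \emph{connected} if the chords then form a single arc. This arc runs from $T_0$ to the middle of an edge. Following it there and back, and listing the edges met, gives a word $0\,w(x)\,0$. Every chord is traversed once in each direction.

The map $x\mapsto w(x)$ is a bijection from connected vectors to simple words. Indeed, the curve of a simple word cuts out the same chord diagram in $G_1$ and $G_2$, because the word is an odd palindrome. Conversely, drawing the diagram of $x$ in both polygons gives a curve with word $w(x)$.

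For distinct $k,i,j$, put $\epsilon(k,i,j)=1$ if they are in cyclic order and $\epsilon(k,i,j)=-1$ otherwise. Set
\[ \lambda_{ij}=\sum_{k\ne i,j}\epsilon(k,i,j)\,x_{ik}. \]

\begin{definition}
A \emph{reduced root} for $W$ is a connected vector $x$ such that, for every pair $e=\{i,j\}\subset\{1,\dots,n\}$ with $m_e=m_{ij}<\infty$,
\begin{equation}\tag{$\mathrm R_e$}
2x_{ij}\le|\lambda_{ij}|+|\lambda_{ji}|+(m_{ij}-2)\,|\lambda_{ij}+\lambda_{ji}|,
\end{equation}
with strict inequality if $\lambda_{ij}+\lambda_{ji}<0$.
\end{definition}

To justify the name, let $\mathcal H_W$ be the generalized Kac--Moody algebra of the symmetric matrix $(b_{ef})_{e,f\in E}$ with
\[ b_{ee}=\frac2{m_e-1},\qquad b_{ef}=-|e\cap f|\quad(e\ne f), \]
where, for this purpose only, $m_{0j}=3$. If all labels are finite, this is the Kac--Moody algebra with Cartan entries $1-m_e$ for $|e\cap f|=1$. A reduced root that is not a simple root satisfies $2x_e\le(m_e-1)\sum_{|e\cap f|=1}x_f$ whenever $m_e<\infty$. It also has connected support and a coordinate equal to $1$. It is therefore a positive imaginary root of $\mathcal H_W$, by \cite[Lemma 5.3 and \S11.13]{Kac}.

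The precise form of Theorem \ref{thm-B} is the following.

\begin{thm}\label{thm-all}
For every $W$, the map $x\mapsto s(w(x))$ sends the reduced roots onto the rigid reflections. If all $m_{ij}\ge3$, it is a bijection. In that case, a shortest expression for $s(w(x))$ is obtained from $w(x)$ by deleting the first and last letters of each alternating subword $iji\cdots$ of length $m_{ij}+1$.
\end{thm}

Throughout, subwords consist of consecutive letters.

\begin{example}\label{ex-B}
For $n=3$ and $a,b>0$, the segment $[a,b]$ has $x_{02}=1$, $x_{12}=b-1$, $x_{23}=a-1$, and all other coordinates zero. Connectedness means $\gcd(a,b)=1$, and the inequalities are
\[ 2(b-1)<(q-1)a,\qquad 2(a-1)\le(p-1)b. \]
For the symmetric group $W(3,3,2)$ they hold for every $[b+1,b]$. So the map of Theorem \ref{thm-all} need not be injective if a label equals $2$.
\end{example}

\section{Proofs}\label{sec-proof}

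We first show that the fibers of $s$ are the orbits of a group of braids (Lemma \ref{lem-fiber}). In rank $3$, Proposition \ref{prop-onto} moves every curve to a root, and Lemma \ref{lem-trace} separates real roots from imaginary ones. In arbitrary rank the main steps are Propositions \ref{prop-normal} and \ref{prop-geod}.

\subsection{Braids}
Let $U=\langle s_1,\dots,s_n:s_i^2=1\rangle$. We identify its elements with the words without equal consecutive letters, so that $s:U\to W$ is the projection. The quotient of $\Sigma$ by the involution exchanging $G_1$ and $G_2$ is the folded polygon. Removing a neighborhood of the vertex leaves a disc with $n$ marked points. Connected vectors are the normal coordinates of the simple arcs from a boundary base point to a marked point (cf.\ \cite{FT}).

The mapping class group of this disc is the braid group $B_n$. It acts transitively on these arcs \cite{FM}, and it acts on their words through the automorphisms
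\[ \sigma_i:\quad s_i\mapsto s_is_{i+1}s_i,\quad s_{i+1}\mapsto s_i \]
of $U$, which fix the other generators. Thus the simple words form the orbit of $s_1$, whose stabilizer is $\langle\sigma_2,\dots,\sigma_{n-1}\rangle$.

For $e=\{i,j\}$ with $1\le i<j\le n$, put $\rho=s_is_j$. The half twist (band generator) $\sigma_e=\sigma_{ij}\in B_n$ acts by
\begin{equation}\label{eq-band}
s_i\mapsto\rho s_i,\qquad s_j\mapsto\rho s_j,\qquad s_k\mapsto\rho s_k\rho^{-1}\quad(i<k<j),
\end{equation}
and fixes $\rho$ and the other generators. The half twists of disjoint noncrossing pairs commute. Put
\[ \Gamma=\{g\in B_n:s\circ g=s\},\qquad H=\langle\sigma_e^{m_e}:m_e<\infty\rangle. \]
By \eqref{eq-band}, we have $H\subset\Gamma$.

\begin{lem}\label{lem-fiber}
Two simple words have the same image in $W$ if and only if they lie in the same $\Gamma$-orbit.
\end{lem}

\begin{proof}
We use \cite[Main Theorem (iii)]{We}: if $y$ lies below a Coxeter element in the absolute order, then any two shortest factorizations of $y$ into reflections are related by Hurwitz moves.

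Suppose that $g(s_1)$ and $g'(s_1)$ both map to $t$, where $g,g'\in B_n$. The tuples $(s(g(s_i)))_{i\ge2}$ and $(s(g'(s_i)))_{i\ge2}$ both have product $tc$. Since $c$ has reflection length $n$, these are shortest factorizations, and $tc$ lies below $c$. Hence $s\circ g'h=s\circ g$ for some $h\in\langle\sigma_2,\dots,\sigma_{n-1}\rangle$. Then $g'hg^{-1}\in\Gamma$ sends $g(s_1)$ to $g'(s_1)$. The converse is clear.
\end{proof}

\subsection{Rank three}
Here $B_3$ is the preimage of $SL_2(\Z)$ in the universal cover of $SL_2(\mathbb R)$, and its action on simple words is its natural action on $\Pt$. Let $\zeta$ be the central element that adds $\pi$ to all arguments. A \emph{basis} is an ordered pair $(u,v)$ in $\Pt$ with $\det(u,v)=1$ and $0<\arg v-\arg u<\pi$. We then give $u+v$ the intermediate argument. The group $B_3$ acts simply transitively on bases, and $[1,0],[1,1],[0,1]$ have the words $1,2,3$. Therefore, for every basis,
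\begin{equation}\label{eq-triple}
s(u)\,s(u+v)\,s(v)=c.
\end{equation}
Comparing $(u,v)$ with $(u+v,\zeta u)$ gives $s(\zeta u)=c^{-1}s(u)c$.

Let $\delta_0,\delta_1,\delta_2$ be $[1,0],[0,1],[-1,1]$, with arguments in $[0,\pi)$, and put $\delta_{k+3}=\zeta\delta_k$ for $k\in\Z$. Then $\delta_{k+1}=\delta_k+\delta_{k+2}$. Let $\mu_k=p,q,r$ for $k\equiv0,1,2\pmod3$, respectively. Let $S_k\in B_3$ be the lift of the shear $v\mapsto v+\det(\delta_k,v)\delta_k$ that fixes $\delta_k$. It equals $\sigma_{23},\sigma_{12},\sigma_{13}$, respectively, so $S_k^{\mu_k}\in\Gamma$ if $\mu_k<\infty$.

\begin{lem}\label{lem-cone}
We have $\det(\beta_i,\beta_j)>0$ for $i<j$. Let $\theta'=\lim_{j\to+\infty}\arg\beta_j$, and let $C$ be the sector $\theta'\le\arg v\le\theta+\pi$. Then $C$ lies in the open first quadrant, and the imaginary roots are the lattice vectors of $\pm C$. Every primitive vector that is not a root has the form $\pm(a\beta_j+b\beta_{j+1})$ with integers $a,b>0$.
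\end{lem}

\begin{proof}
Put $\phi_j=1$ in case (A) and $\phi_j=1/(\kappa_j+1)$ in case (B). The hypotheses on $p,q,r$ give $\phi_{j-1}+\phi_{j+1}\le\kappa_j\phi_j$. Fix $i$, and put $D_j=\det(\beta_i,\beta_j)$ and $\omega_j=D_{j+1}\phi_j-D_j\phi_{j+1}$. Then $\omega_i>0$ and
\[ \omega_j-\omega_{j-1}=D_j(\kappa_j\phi_j-\phi_{j-1}-\phi_{j+1}). \]
By induction, $D_j>0$ and $\omega_j>0$ for all $j>i$.

It follows that $\theta'-\theta\le\pi$, while $\theta<-\pi/2$ and $\theta'>0$. It also follows that $Q>0$ on the cone spanned by $\beta_j,\beta_{j+1}$. These cones fill the sector $\theta<\arg v<\theta'$. The map $M$ fixes the two boundary rays, so $Q$ vanishes on them. Since $Q$ is a quadratic form, $Q(v)\le0$ holds for $v\ne0$ exactly on $\pm C$.
\end{proof}

Put $k_j=\lfloor3j/2\rfloor$ in case (A) and $k_j=2j$ in case (B).

\begin{lem}\label{lem-chain}
For every $j$ there is $g_j\in\Gamma$ with $g_j\beta_{j-1}=\delta_{k_{j-1}}$ and $g_j\beta_j=\delta_{k_j}$. Moreover, $g_d\beta_{j+d}=\zeta^{d-1}\beta_j$ for all $j$.
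\end{lem}

\begin{proof}
Take $g_0=1$. With $k=k_j$, in both cases we have
\[ \kappa_j\delta_k-\delta_{k_{j-1}}=\delta_{k_{j+1}}+\mu_k\delta_k. \]
So the relation $g_{j+1}=S_k^{-\mu_k}g_j$ defines the required elements, in both directions. The last assertion holds for $j=-1,0$ by inspection, hence for all $j$ by periodicity.
\end{proof}

\begin{prop}\label{prop-onto}
Every $\Gamma$-orbit in $\Pt$ meets $\mathcal R$.
\end{prop}

\begin{proof}
The element $g_d$ preserves the roots, and it moves each ray of argument $\theta+l\pi$ forward by $(d-1)\pi$. So it suffices to reach a root with any argument. We may therefore work in $\Z^2$, writing $\sim$ for equivalence under $\Gamma$ and change of sign.

The cones spanned by $\delta_{k_j},\delta_{k_{j+1}}$ cover the plane. Hence a given primitive $v$ satisfies
\[ v\sim a\delta_{k_j}+b\delta_{k_{j+1}}\sim a\beta_j+b\beta_{j+1} \]
for some $j$ and some integers $a,b\ge0$. Choose these with $a+b$ minimal. We can write
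\[ a\delta_{k_j}+b\delta_{k_{j+1}}=\pm(a'\delta_{k_i}-b'\delta_{k_{i-1}}),\qquad a',b'\ge0,\quad a'+b'\le a+b. \]
In case (A) this holds because $\delta_{k_{j+1}}=-\delta_{k_{j-1}}$. In case (B), divide the cone of $\delta_k,\delta_{k+2}$ along their sum $\delta_{k+1}$, and use $(\delta_l,\delta_{l+1})=(\delta_l,-\delta_{l-2})$ and $\delta_{l+3}=-\delta_l$.

Thus $v\sim v'=a'\beta_i-b'\beta_{i-1}$. Suppose that $v'$ is not a root. Then $v'=a''u+b''u'$, with $a'',b''>0$ and $(u,u')=\pm(\beta_l,\beta_{l+1})$. The cone of $u,u'$ has no root in its interior, so it is properly contained in the cone of $\beta_i,-\beta_{i-1}$. This gives $a''+b''<a'+b'$, contradicting minimality.
\end{proof}

Let $W$ act in its standard geometric representation, with simple roots $\alpha_i$ and form $B(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$. The product of the reflections in unit roots $\alpha,\alpha'$ has trace $4B(\alpha,\alpha')^2-1$. So we may define
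\[ \tau(v)=\sqrt{1+\operatorname{tr}(s(v)c)}. \]
This function is $\Gamma$-invariant and depends only on $\pm v\in\Z^2$. We have $\tau(\delta_k)=2\cos(\pi/\mu_k)$.

Let $\xi_1,\xi_2,\xi_3$ be unit roots of the three factors in \eqref{eq-triple}, and put $B_{ij}=2B(\xi_i,\xi_j)$. Then
\[ \tau(u)=|B_{23}|,\quad\tau(v)=|B_{12}|,\quad\tau(v-u)=|B_{13}|,\quad\tau(u+v)=|B_{13}-B_{12}B_{23}|. \]
Call $u,v$ \emph{neighbors} if $\det(u,v)=\pm1$. For neighbors we obtain
\begin{equation}\label{eq-markov}
\tau(u+v)+\tau(u-v)\ge\tau(u)\tau(v).
\end{equation}
If $\mu=\mu_k$ is finite and $\gamma_i=\sin(i\pi/\mu)/\sin(\pi/\mu)$, then
\begin{equation}\label{eq-fan}
\tau(\delta_{k+1}+i\delta_k)=\gamma_{i+1}\tau(\delta_{k+1})+\gamma_i\tau(\delta_{k+2})\qquad(0\le i<\mu).
\end{equation}
Indeed, for $k=0$ the basis $(\delta_0,\delta_1+i\delta_0)$ has $\xi_1=\alpha_1$ and $\xi_2=\gamma_{i+1}\alpha_2+\gamma_i\alpha_3$. The same computation applies for every $k$, since the factors in \eqref{eq-triple} for $(\delta_k,\delta_{k+1})$ are simultaneously conjugate to a cyclic permutation of $s_1,s_2,s_3$.

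\begin{lem}\label{lem-trace}
Every neighbor of a primitive imaginary root is a root. We have $\tau<2$ on real roots and $\tau\ge2$ on primitive imaginary roots.
\end{lem}

\begin{proof}
If $a,b>0$, the two coordinates of a neighbor of $a\beta_j+b\beta_{j+1}$ in the basis $\beta_j,\beta_{j+1}$ cannot have opposite signs. So such a neighbor is not imaginary, which proves the first claim. The claim on real roots follows from Lemma \ref{lem-chain}.

Next let $v\in C$ be a neighbor of some $\beta_j$. Then $v=i\beta_j-\beta_{j-1}$ with $0<i<\kappa_j$. Put $\mu=\mu_{k_j}$, apply $g_j$, and use \eqref{eq-fan}. In case (A) we get $\tau(v)\ge\gamma_i\tau(\delta_2)\ge2$. In case (B) we get
\[ \tau(v)=\gamma_{i+1}\tau(\beta_{j-1})+\gamma_i\tau(\beta_{j+1}),\qquad1\le i\le\mu-2. \]
This is at least $2$ unless one of the other two labels is $2$. By the symmetry $i\mapsto\mu-1-i$, we may then assume $\kappa_{j+1}=1$. Let $\mu'=\kappa_{j-1}+1$ be the third label. Then $1/\mu+1/\mu'\le1/2$ and $\tau(v)=2\gamma_{i+1}\cos(\pi/\mu')$. The value $i=\mu-2$ gives the real root $\beta_{j+2}$, so $1\le i\le\mu-3$ and $\mu\ge4$. There are two possibilities.
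\begin{itemize}
\item If $\mu'\ge4$, then $\tau(v)\ge\sqrt2\,\gamma_2\ge2$.
\item If $\mu'=3$, then $\mu\ge6$. The values $i=1$ and $i=\mu-3$ give the real roots $-\beta_{j-3}$ and $\beta_{j+3}$. So $3\le i+1\le\mu-3$ and $\tau(v)\ge\gamma_3\ge2$.
\end{itemize}

Finally, a primitive $v\in C$ is uniquely the sum of two neighbors $u,u'$ in the closed first quadrant, its \emph{parents}. Both are roots. We prove by induction on the coordinate sum that $\tau(v)\ge2$, and that $\tau(v)\ge\max(\tau(u),\tau(u'))$ if both parents are imaginary. The case of a real parent was just treated. Otherwise the larger parent, say $u'$, has parents $u$ and $u'-u$. We have $\tau(u'-u)\le\tau(u')$, either because $u'-u$ is real or by induction. Since $\tau(u),\tau(u')\ge2$, \eqref{eq-markov} gives
\[ \tau(v)\ge(\tau(u)-1)\tau(u')\ge\max(\tau(u),\tau(u')).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
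Surjectivity is Proposition \ref{prop-onto}. The set $\mathcal R$ consists of the real roots $\zeta^l\beta_j$ and the primitive vectors of $\zeta^lC$, for $0\le l\le d-2$. By Lemma \ref{lem-chain},
\begin{equation}\label{eq-real}
s(\zeta^l\beta_j)=s(\delta_{k_j+3l}).
\end{equation}
So $s(v)c$ has finite order $\mu_{k_j}$ for $v=\zeta^l\beta_j$. For imaginary $v$ it is a product of two distinct reflections with $|B|\ge1$, and so has infinite order.

The indices $k_j+3l$ in \eqref{eq-real} are pairwise distinct. The reflections $s(\delta_1),s(\delta_2),\dots$ are $s_3,\ s_3s_2s_3,\ s_3s_2s_1s_2s_3,\dots$. They are distinct when $W$ is infinite and irreducible, because all powers of a Coxeter word are then reduced \cite{Sp}. Conjugating by powers of $c$, we see that all the $s(\delta_k)$ are distinct. The only reducible case is $W(2,2,\infty)$, where the $s(\delta_{k_j})$ are the distinct reflections of the infinite dihedral group $\langle s_1,s_3\rangle$. Thus $s$ is injective on the real roots of $\mathcal R$.

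Suppose now that $s(v)=s(v')$, with $v\in\zeta^lC$ and $v'\in\zeta^{l'}C$ in $\mathcal R$. By Lemma \ref{lem-fiber}, $gv=v'$ for some $g\in\Gamma$. Real roots accumulate at $C$ from both sides, so $C$ is a maximal sector containing no primitive vector with $\tau<2$. Since $g$ preserves $\tau$ and the order of arguments, $g\zeta^lC=\zeta^{l'}C$.

Take a primitive $u\in C$ with least coordinate sum. Its parents are real, so $(\beta_j,u)$ is a basis for some $j$. By Lemma \ref{lem-trace}, $g\zeta^l\beta_j$ is a real root. It is the first member of a basis whose second member lies in $\zeta^{l'}C$, so it equals some $\zeta^{l'}\beta_{j'}$. Injectivity on real roots gives $(l,j)=(l',j')$. Hence $g$ is a shear fixing $\beta_j$. It also fixes the boundary rays of $C$, which are not parallel to $\beta_j$. So $g=1$ and $v=v'$.

In case (A), the reduced positive roots are the primitive vectors of $C$, the $\beta_j$ with $j\ge1$, and the $\zeta\beta_j$ with $j\le-2$. Since $k_j+3=k_{j+2}$, we have $s(\zeta\beta_j)=s(\beta_{j+2})$. The last assertion follows.
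\end{proof}

\begin{remark}\label{rem-rest}
A cyclic renumbering of the generators conjugates the set of rigid reflections, so the position of the label $\infty$ in case (A) is no restriction. The other groups of rank $3$ are simpler. If $W$ is finite, every reflection occurs in the Hurwitz orbit of $(s_1,s_2,s_3)$ \cite{Be}, and so is rigid. If no label is finite, $s$ is injective on $\Pt$.

If only $p$ is finite, the rigid reflections correspond bijectively to the $\zeta^l\delta_0$ and the primitive $\zeta^l[a,b]$ with $0\le a<pb$, where $l\in\Z$. Indeed, these represent the orbits of $\langle S_0^p\rangle$. Formula \eqref{eq-fan} and the induction in Lemma \ref{lem-trace} show that $\tau\ge2$ away from $\pm\delta_0$. So any $g\in\Gamma$ sends $\delta_0$ to some $\delta_{3l}$, and $l=0$ as above. Hence $\Gamma=\Gamma\cap\langle S_0\rangle=\langle S_0^p\rangle$.
\end{remark}

\subsection{Arbitrary rank}
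Fix $e=\{i,j\}$ with $1\le i<j\le n$. The other letters lie on two \emph{sides} of $e$: the \emph{inner} letters $i<k<j$, and the \emph{outer} ones, which include $0$.

An \emph{$e$-syllable} of $w\in U$ is the alternating word $u$ in $i,j$, possibly empty, between two successive letters $k,l\notin e$ of $0w0$. It is \emph{essential} if $|u|$ is odd and $k,l$ lie on the same side, or if $|u|$ is even and they lie on opposite sides. Its \emph{winding number} is $\epsilon(k,i,j)|u|$ if $u$ begins with $i$, and $\epsilon(k,j,i)|u|$ otherwise. The \emph{$e$-skeleton} of $w$ is obtained from $0w0$ by replacing each maximal run of inner letters, and each maximal run of outer letters, by the name of its side. It determines the nonempty syllables and the essential ones, with their winding numbers.

\begin{lem}\label{lem-twist}
The half twist $\sigma_e$ adds $2$ to the winding number of each essential $e$-syllable and changes nothing else in the word. If $f$ is disjoint from $e$ and does not cross it, then $\sigma_f$ preserves the $e$-skeleton.
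\end{lem}

\begin{proof}
Let $\iota(k)$ be $1$ for inner and $0$ for outer $k$. By \eqref{eq-band}, a syllable $u$ between $k$ and $l$ becomes $\rho^{1-\iota(k)-\iota(l)}u$ if $|u|$ is odd, and $\rho^{\iota(l)-\iota(k)}u$ if $|u|$ is even. The exponent is $\epsilon(k,i,j)$ if $u$ is essential and $0$ otherwise. An essential syllable can become empty only if $k\ne l$, so there is no further cancellation. This proves the first claim.

The letters of $f$ lie on one side of $e$. An $f$-syllable that becomes empty or ceases to be empty is essential of even length. One of its two adjacent letters is then on the side of $f$ away from $e$, hence on the same side of $e$ as $f$. So the $e$-skeleton is unchanged.
\end{proof}

\begin{lem}\label{lem-walk}
Let $w=w(x)$ be simple with $x_e>0$, and write $\lambda=\lambda_{ij}$, $\lambda'=\lambda_{ji}$.
\begin{enumerate}
\item Essential $e$-syllables are nonempty, and inessential ones have length at most $2$. The sum of $|u|-2$ over the essential syllables $u$ is $2x_e-|\lambda|-|\lambda'|$.
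\item If $\min(|\lambda|,|\lambda'|)\le x_e$, there are exactly $|\lambda+\lambda'|$ essential syllables. Their winding numbers have the sign of $\lambda+\lambda'$, and their lengths differ by at most $2$.
\item If some syllable has length at least $4$, then $|\lambda|,|\lambda'|<x_e$ and all essential syllables have length at least $2$. If some syllable has length exactly $4$, then all inessential ones have length at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the chord ends on $T_i$, and those on $T_j$, by consecutive elements of $\frac{x_e+1}2+\Z$, increasing towards the inner side. Do this so that the chords from $T_i$ to $T_j$ get the numbers in $J=(-x_e/2,x_e/2)$. Each of these chords has the same number at both ends. The fold of $T_i$ is $y\mapsto-\lambda-y$, and that of $T_j$ is $y\mapsto\lambda'-y$.

For a syllable of length $\ell\ge1$, let $y_0$ be the number at which the arc arrives, and $y_h$ the number after $h$ folds. Put $z_h=\pm(-1)^hy_h$, with the plus sign if the syllable begins with $i$. Then $z_0,\dots,z_\ell$ is a walk with step $\lambda$ at each letter $i$ and step $\lambda'$ at each letter $j$. Its two ends lie outside $J$, and its other points lie in $J$. The syllable is essential exactly when the walk crosses $J$, and its winding number is positive exactly when $z_0<0$.

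(1) An empty essential syllable would be a chord crossing $e$. If $\ell\ge3$, then $z_2,z_{\ell-2}\in J$ and $z_2-z_0=\lambda+\lambda'=z_\ell-z_{\ell-2}$, so the walk crosses $J$.

Suppose that $N$ chords go from $T_i$ to outer edges and $N'$ go to inner edges. Then $N+N'$ syllables begin with $i$. Of these, $2\min(N,N')$ are inessential of length $1$, which leaves $|\lambda|$. Likewise $|\lambda'|$ syllables beginning with $j$ are left. The sum of $|u|-1$ over the syllables left is $2x_e$, and the inessential ones among them have length $2$. This gives the formula.

(2) A crossing walk with $\ell\ge2$ crosses in the direction of $z_2-z_0=\lambda+\lambda'$. If $\ell=1$, its step exceeds $x_e$ in absolute value, and so again has the sign of $\lambda+\lambda'$. Each chord from another edge to $T_i$ or $T_j$ starts exactly one syllable. So the signs of the winding numbers of all syllables sum to $\lambda+\lambda'$. Each inessential syllable cancels against its mirror image in the palindrome, and the count follows.

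Let $z,z'$ be crossing walks of lengths $\ell\ge3$ and $\ell'$. For $h=1$ or $h=2$, the walk $z_h,z_{h+1},\dots$ has the same steps as $z'$ and starts ahead of it. Hence $\ell\le h+\ell'$.

(3) Here $z_1,z_2,z_3\in J$. So $|\lambda|,|\lambda'|<x_e$, and no single step crosses $J$. If $\ell=4$, the first and last steps are $\lambda$ and $\lambda'$ in some order, and they have the same sign. Then every syllable of length $2$ is essential.
\end{proof}

Suppose that $m_e<\infty$. If $x_e>0$ and $2x_e\ge|\lambda|+|\lambda'|$, then parts (1) and (2) apply. Either there is no essential syllable and $(\mathrm R_e)$ holds, or the essential syllables all wind in one direction and have mean length
\[ 2+\frac{2x_e-|\lambda|-|\lambda'|}{|\lambda+\lambda'|}. \]
In all other cases $(\mathrm R_e)$ holds, and the essential syllables, if any, have mean length less than $2$. Consequently,
\begin{equation}\label{eq-window}
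(\mathrm R_e)\iff\begin{array}{l}\text{there is no essential $e$-syllable, or the mean of}\\ \text{their winding numbers lies in }(-m_e,m_e].\end{array}
\end{equation}
Moreover, $(\mathrm R_e)$ implies that all $e$-syllables have length at most $m_e+1$. Otherwise, by (2) and (3), all essential ones would have length at least $m_e$, and their mean length would exceed $m_e$.

We need one more observation:
\begin{equation}\label{eq-unique}
\text{for each $i$, at most one $j$ satisfies }-x_{ij}\le\lambda_{ij}<x_{ij}.
\end{equation}
Indeed, list the $N$ chords at $T_i$ according to their other ends, in the order $i+1,\dots,i-1$. If those going to $T_j$ occupy the places $P+1,\dots,P+x_{ij}$, then $\lambda_{ij}=N-2P-x_{ij}$. The condition says that $P\le N/2<P+x_{ij}$.

\begin{prop}\label{prop-normal}
Every $H$-orbit of simple words contains the word of a reduced root. If all $m_{ij}\ge3$, it contains exactly one.
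\end{prop}

\begin{proof}
By Lemma \ref{lem-twist} and \eqref{eq-window}, the $\langle\sigma_e^{m_e}\rangle$-orbit of a simple word $w$ contains exactly one word $R_ew$ satisfying $(\mathrm R_e)$. Consider the moves $w\to R_ew$, where $w$ violates $(\mathrm R_e)$.

The mean length of the essential $e$-syllables is at least $m_e$ before such a move and at most $m_e$ after it. So the word does not get longer. If its length is unchanged, the winding numbers of these syllables all pass from negative to positive. Encode $0w$ by the differences of its consecutive letters, taken in $\{1,\dots,n\}$ modulo $n+1$. The move decreases this sequence lexicographically, at the first letter of the first essential syllable. Hence every sequence of moves terminates, which proves existence.

Now assume that all labels are at least $3$, and that $w$ violates $(\mathrm R_e)$. Then $x_e>0$, and for either way of writing $e=\{i,j\}$,
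\[ 2x_{ij}\ge|\lambda_{ij}|+|\lambda_{ji}|+|\lambda_{ij}+\lambda_{ji}|\ge2|\lambda_{ij}|. \]
Suppose that $|\lambda_{ij}|=x_{ij}$. Then equality holds throughout, so the violation forces $\lambda_{ij}+\lambda_{ji}<0$, and the second equality forces $\lambda_{ij}<0$. Thus $-x_{ij}\le\lambda_{ij}<x_{ij}$ in every case.

By \eqref{eq-unique}, two distinct violated pairs $e,f$ are disjoint. They do not cross, since both lie in the support of $x$. So $\sigma_e$ and $\sigma_f$ commute, and each preserves the skeleton of the other pair. Hence $R_eR_fw=R_fR_ew$. By Newman's diamond lemma, each class of the equivalence relation generated by the moves has a unique terminal word. These classes are the $H$-orbits.
\end{proof}

For the rest of the paper, except where stated otherwise, all labels are at least $3$. A word is \emph{geodesic} if it is a shortest expression for its image in $W$. A \emph{coil} is a word
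\[ a_0\,(a_1a_0)(a_2a_1)\cdots(a_{t+1}a_t)\,a_{t+1},\qquad t\ge1, \]
where any three consecutive terms of $a_0,\dots,a_{t+1}$ are distinct. The reverse of a coil is a coil. Put $a_{-1}=a_0$ and $a_{t+2}=a_{t+1}$. For $1\le h\le t$, the coil contains the subwords
\begin{equation}\label{eq-turns}
a_{h-2}\,a_h\,a_{h-1}\qquad\text{and}\qquad a_{h+1}\,a_h\,a_{h+2}.
\end{equation}
In each of these, the first and last letters are equal or stand next to each other somewhere in the coil.

\begin{lem}\label{lem-coil}
If $w\in U$ contains no coil and no alternating subword $iji\cdots$ of length $m_{ij}+1$, then $w$ is geodesic.
\end{lem}

\begin{proof}
Otherwise, take a shortest non-geodesic subword $kul$. Then $u$ is nonempty, the words $ku$ and $ul$ are geodesic, and $ku=ul$ in $W$ by the exchange condition. We decompose $u$ as in \cite{De}. The element $ku=ul$ has both $k$ and the first letter of $u$ as left descents. So it has a geodesic expression beginning with the longest element of their dihedral group, which is finite.

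Remove this factor and repeat. This gives letters $k=b_0,b_1,\dots,b_N=l$ and a geodesic expression $u_1\cdots u_N$ for $u$. Here $u_h$ is alternating of length $m_{e_h}-1\ge2$ in a pair $e_h$, and $b_{h-1}u_h=u_hb_h$ is the longest element for $e_h$.

The last two letters of $u_h$ and the first two of $u_{h+1}$ read $b_h\,a\,a'\,b_h$. We have $a\ne a'$, since the expression is geodesic. So no braid relation applies to $u_1\cdots u_N$, and by the Matsumoto--Tits theorem it is the word $u$ itself.

By hypothesis, $N\ge2$. Among the blocks $ku_1,u_2,\dots,u_{N-1},u_Nl$, the first and the last have length at least $3$. Choose two blocks of length at least $3$ with only blocks of length $2$ between them. The subword from the last three letters of the former to the first three of the latter is a coil, a contradiction.
\end{proof}

\begin{lem}\label{lem-nocoil}
A simple word contains no coil.
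\end{lem}

\begin{proof}
The chords at $T_a$ form consecutive bundles, according to their other ends. A subword $kal$ means that the fold joins a chord of bundle $k$ to one of bundle $l$. If some chord joins $T_k$ to $T_l$, then no bundle lies between these two. The couples joined by a fold are nested. Applying this to \eqref{eq-turns} shows that one of the sets $\{a_{h-2},a_{h-1}\}$ and $\{a_{h+1},a_{h+2}\}$ contains the other. For $h<t$ the second set has two elements, so $a_{h+2}=a_{h-1}$. Thus a coil in a simple word has the form
\[ b_2\,b_1b_2\cdots b_L\,b_{L-1},\qquad L=2t+2\ge4, \]
where $b_1,b_2,\dots$ runs periodically through three distinct letters.

On each of these three edges, the bundles to the other two are adjacent. Measure positions from the gap between them. Let $y_{h-1}$ be the position at which the arc arrives at the letter $b_h$, counted positively towards the bundle of the cyclically preceding letter. Let $y_h$ be the position at which it leaves, counted positively towards the bundle of the following letter. For $0<h<L$, the two definitions of $y_h$ agree and $y_h>0$. On the other hand, $y_0<0$ and $y_L<0$.

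A fold is a reflection, so $y_h-y_{h-1}$ depends only on the letter $b_h$. Hence $y_{h+3}-y_h$ is constant. But $y_3-y_0>0>y_L-y_{L-3}$, a contradiction.
\end{proof}

\begin{prop}\label{prop-geod}
Let $w$ be the word of a reduced root. Let $\bar w$ be obtained by deleting, for all $e$, the first and last letters of each $e$-syllable of length $m_e+1$. Then $\bar w$ is geodesic and $s(\bar w)=s(w)$.
\end{prop}

\begin{proof}
Call $e$ \emph{long} if $w$ has an $e$-syllable of length $m_e+1$. By Lemma \ref{lem-walk}(3) and \eqref{eq-unique}, distinct long pairs are disjoint, and they do not cross. So $\bar w$ is a well-defined element of $U$ with $s(\bar w)=s(w)$. The deletions for one long pair do not affect the skeleton of another. By Lemma \ref{lem-walk}(3), the following hold in $\bar w$ for each long pair $e$.
\begin{enumerate}
\item[(a)] Essential $e$-syllables have length between $2$ and $m_e$. If $m_e=3$, inessential ones have length at most $1$.
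\item[(b)] Suppose that $kil$ is a subword with $i\in e$, and that $k,l$ are equal or stand next to each other somewhere. Then $k\in e$ or $l\in e$.
\end{enumerate}
Here (b) follows from (a), since otherwise there would be an essential syllable of length $1$ or $0$.

There is no alternating subword of length $m_f+1$ in $\bar w$, for any pair $f$. This is clear if $f$ is long or disjoint from all long pairs, and otherwise it follows from (b). By Lemmas \ref{lem-coil} and \ref{lem-nocoil}, it remains to show that a coil $K$ in $\bar w$ yields a coil in $w$. Let $u$ be a shortened $e$-syllable that meets $K$.

We claim that $u$ contains an end letter of $K$. Suppose not. Any three consecutive interior letters of $K$ are distinct, so $|u|=2$ and $m_e=3$. Since $u$ is essential, its two adjacent letters are distinct and not in $e$. This forces $u=a_{h+1}a_h$ with $1\le h<t$. Applying (b) to $a_{h-2}a_ha_{h-1}$ gives $a_{h-2}=a_{h+1}$, and so $h\ge2$. Then the subword $a_{h-1}a_{h-2}a_ha_{h-1}$ of $K$ exhibits an inessential $e$-syllable of length $2$. This contradicts (a).

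Suppose that $u$ contains the first letter of $K$, and restore its deleted last letter.
\begin{itemize}
\item If $a_1\notin e$, then (b) applied to $a_1a_0a_2$ gives $e=\{a_0,a_2\}$. The restored word reads $a_2a_0a_2\,a_1a_0\,a_2a_1\cdots$. This is the coil of the sequence $a_2,a_0,a_1,\dots,a_{t+1}$.
\item If $e=\{a_0,a_1\}$, then (b) applied to $a_2a_1a_3$ gives $t\ge2$ and $a_3=a_0$. The restored letter is an $a_1$ following $a_0a_1a_0$. It begins the coil of the sequence $a_1,\dots,a_{t+1}$.
\end{itemize}
The same applies at the other end of $K$. If the sequence loses a term at both ends, then $t\ge3$, since for $t=2$ the distinct long pairs $\{a_0,a_1\}$ and $\{a_2,a_3\}$ would share $a_0=a_3$. In every case $w$ contains a coil, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
For arbitrary labels, surjectivity follows from Proposition \ref{prop-normal} and $H\subset\Gamma$.

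Let all labels be at least $3$. The statement about shortest expressions is Proposition \ref{prop-geod}. We show that $\Gamma=H$ by induction on $n$, the case $n=1$ being trivial. Given $g\in\Gamma$, choose $h\in H$ such that $w=hg(s_1)$ is the word of a reduced root. Since $s(w)=s_1$, Proposition \ref{prop-geod} shows that $\bar w$ is a single letter. Shortened syllables have length at least $2$, so $w=s_1$. Thus $hg\in\langle\sigma_2,\dots,\sigma_{n-1}\rangle$. The induction hypothesis for $\langle s_2,\dots,s_n\rangle$ gives $hg\in H$, and so $g\in H$.

By Lemma \ref{lem-fiber}, the fibers of $s$ on simple words are therefore the $H$-orbits. By Proposition \ref{prop-normal}, each contains the word of exactly one reduced root.
\end{proof}

\end{document}
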